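\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Amb}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Pseudo-Random Circulant Matrices and the Shape of Kloosterman Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the polygonal paths joining the partial sums of $p^{-1/2}\sum_x e^{2\pi\ii(ax+b\bar x)/p}$ when $b$ is fixed and only $a$ is random. Kowalski and Sawin found the limit of their finite-dimensional distributions and left open whether the paths converge in law as continuous functions. We prove that they do. The vertices of a path are read off the spectrum of a circulant matrix filled with a cyclic shift of one pseudo-random sequence, and we control this spectrum by the method of moments. The same proof covers the moduli $p^r$ for every fixed $r$, where $r\geqslant31$ was previously required. For prime moduli we also show that the proportion of paths leaving the disc of radius $V$ is $\exp(-(A_0+o(1))e^{\pi V/2})$, with an explicit $A_0$, in a range of $V$ that is optimal up to an additive constant.
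\end{abstract}

\begin{IEEEkeywords}
Pseudo-random matrices, Kloosterman sums, semicircular law, random Fourier series.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Kloosterman Paths: Shape and Tightness}
Exponential sums over finite fields are a basic source of deterministic data that behave like random data. A central example is the normalized Kloosterman sum
\begin{equation}
\label{eq:intro}
\frac{1}{\sqrt p}\sum_{x=1}^{p-1}e^{2\pi\ii(ax+b\bar x)/p},
\end{equation}
where $p$ is a prime not dividing $b$ and $\bar x$ is the inverse of $x$ modulo $p$. Weil \cite{weil} proved that it lies in $[-2,2]$. Katz \cite{katz} proved that, as $a$ varies, its distribution tends to the semicircular law.

Kowalski and Sawin \cite{ks} asked how the sum reaches its final value. They joined the consecutive partial sums of (\ref{eq:intro}) by segments, chose $a$ at random, and showed that the finite-dimensional distributions of the resulting \emph{Kloosterman path} converge to those of a random Fourier series. This mode of convergence does not control quantities that depend on the whole path, such as its diameter. For those one needs convergence in law in the space $C[0,1]$, and hence tightness.

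Tightness was left open in \cite{ks}. The approach taken there calls for a power saving in sums over intervals of length close to $\sqrt p$, where Weil's bound gives nothing and cancellation is only conjectured \cite{hooley}. Kowalski and Sawin obtained convergence in law for cubic sums, and for Kloosterman sums averaged over a second parameter. For moduli $p^r$ with fixed $r\geqslant2$, Ricotta and Royer \cite{rr} obtained it with two random parameters, and Ricotta, Royer and Shparlinski \cite{rrs} with one parameter when $r\geqslant31$. Other families of paths are treated in \cite{mz,hussain,hl,dm}. As far as we know, the one-parameter problem has remained open for every $r\leqslant30$, including the original case $r=1$.

\subsection{The Largest Partial Sum}
Let $M_a$ be the largest modulus of a partial sum of (\ref{eq:intro}). The classical bound is $M_a=O(\log p)$, and the upper bounds of Bonolis \cite{bonolis} for the moments of $M_a$ grow like powers of $\log\log p$. These results do not show that $M_a$ is typically bounded.

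In the other direction, Lamzouri \cite{lamzouri} showed that $M_a>V$ for a proportion at least $\exp(-(A_0+o(1))e^{\pi V/2})$ of the values of $a$, with an explicit constant $A_0$. For the family with two random parameters, Autissier, Bonolis and Lamzouri \cite{abl} proved that the proportion is $\exp(-e^{\pi V/2+O(1)})$, which determines its logarithm up to a constant factor. Both results hold for $V$ up to $\frac2\pi\log\log p$ minus a multiple of $\log\log\log p$.

\subsection{Pseudo-random Circulant Matrices}
Our approach has parallels with the work of Soloveychik, Xiang and Tarokh \cite{sxt} on sign matrices with semicircular spectra. They fill a circulant matrix with a Golomb sequence added to its reversal, and take the cyclic shift of the sequence as the only source of randomness. A spectral moment then becomes a sum over closed cycles of correlations of that one sequence. Even cycles give the main term, and the others are handled through the shift-and-add property and an estimate from algebraic geometry.

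We observe that a Kloosterman path is an object of the same kind. Up to an affine function of time, its vertices are the eigenvalues of a circulant matrix whose first row is a weighted shift, by $a$, of the sequence of complete Kloosterman sums. Tightness follows once the bands of this matrix far from the diagonal are shown to have small norm. For a band of width $G$, passing from a moment to the norm costs a factor $G$. The requirement that a cycle be closed gains the same factor. For this reason no estimate for an individual short sum is needed.

This gives convergence in law with one random parameter for every fixed $r\geqslant1$ (Theorem \ref{thm:limit}). Moments of growing order then show that Lamzouri's lower bound is asymptotically exact, and they remove the $\log\log\log p$ from its range (Theorem \ref{thm:max}).

\subsection{Other Tools}
Several ingredients are classical. Averaging over the position of an interval goes back to Davenport and Erd\H{o}s \cite{de}. Deducing a modulus of continuity from averaged increments is the idea of Garsia, Rodemich and Rumsey \cite{grr}, and we bound random trigonometric polynomials in the spirit of Salem and Zygmund \cite{sz}. Identity (\ref{eq:sussman}) is known in radar theory \cite{sussman}. The approximate independence of shifted Kloosterman sums is established in \cite{fmrs,fkm,rr}. The use of the Laplace transform at the midpoint of the path follows \cite{lamzouri}, and a bound of the form (\ref{eq:det}) was first proved in \cite{abl}.

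Section \ref{sec:not} fixes notation and Section \ref{sec:seq} collects the properties of the sequences involved. Section \ref{sec:con} constructs the paths and the matrices. The main results are in Section \ref{sec:main}, and Section \ref{sec:rel} compares them with related models. The longer proofs are in the Appendix.

\section{Notation}
\label{sec:not}
We write $e(z)=e^{2\pi\ii z}$ and $[n]=\{0,\dots,n-1\}$. Sequences of length $n$ are extended periodically, and logarithms are natural. The letter $p$ denotes a prime, $p\geqslant5$. For quantities depending on $a$, the symbols $\PP$ and $\E$ refer to the uniform measure on $a\in[n]$. The space $C[0,1]$ of continuous complex functions carries the supremum norm $\norm{\cdot}$. For functions vanishing at $0$ we also use the H\"older norm
\[
\norm{f}_\alpha=\sup_{t\neq t'}\frac{|f(t)-f(t')|}{|t-t'|^\alpha}.
\]
All estimates are uniform in the parameter $b$, which may depend on $p$.

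\section{Golomb and Kloosterman Sequences}
\label{sec:seq}
\subsection{The Shift-and-add Property}
The \emph{ambiguity function} of a complex sequence $\varphi$ of length $n$ is
\begin{equation}
\Amb_\varphi(u,v)=\sum_{x\in[n]}\varphi(x+u)\overline{\varphi(x)}\,e(vx/n).
\end{equation}

\begin{definition}
A sequence with $|\varphi(x)|\leqslant1$ is $\kappa$-pseudo-random if $|\Amb_\varphi(u,v)|\leqslant\kappa\sqrt n$ whenever $(u,v)\not\equiv(0,0)\pmod n$.
\end{definition}

The model example is a Golomb sequence written with entries $\pm1$ \cite{golomb}. By the shift-and-add property, its product with a non-trivial shift of itself is another shift. By its two-valued autocorrelation, every Fourier coefficient has modulus at most $\sqrt{n+1}$. It is therefore $\sqrt2$-pseudo-random.

Let $n=p^r$ and $p\nmid b$. The \emph{Kloosterman sequence} is $\varphi(x)=e(b\bar x/n)$ for $p\nmid x$, and $\varphi(x)=0$ otherwise, where $\bar x$ is now the inverse modulo $n$.

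\begin{lemma}
\label{lem:amb}
For $n=p$, the Kloosterman sequence is $4$-pseudo-random.
\end{lemma}
\begin{proof}
Suppose that a rational function $f$ over $GF(p)$ has exactly $d\geqslant1$ poles on the projective line, all simple. Weil's bound \cite{weil} states that the sum of $e(f(x)/p)$ over the remaining rational points has modulus at most $(2d-2)\sqrt p$. For $u\not\equiv0$, take $f(x)=b/(x+u)-b/x+vx$. We get $|\Amb_\varphi(u,v)|\leqslant4\sqrt p$ if $v\not\equiv0$, and $|\Amb_\varphi(u,0)|\leqslant2\sqrt p+1$. Finally, $\Amb_\varphi(0,v)=-1$ for $v\not\equiv0$.
\end{proof}

\subsection{The Sequence of Complete Sums}
For the Kloosterman sequence, put
\begin{equation}
\lambda(a)=\frac1{\sqrt n}\sum_{x\in[n]}\varphi(x)e(ax/n).
\end{equation}
These numbers are real and lie in $[-2,2]$. We compare them with independent identically distributed variables $X_h$, $h\in\mathbb Z$. For $r=1$, $X_h$ has the semicircular density $\frac1{2\pi}\sqrt{4-x^2}$. For $r\geqslant2$, $X_h$ equals $0$ with probability $\frac12$, and otherwise equals $2\cos\Theta$ with $\Theta$ uniform.

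The next two lemmas are essentially known. Appendix \ref{app:sums} derives them in the form we need.

\begin{lemma}[cf. \cite{fmrs,fkm}]
\label{lem:prime}
Let $n=p$. For every $k\geqslant1$ and all integers $h_1,\dots,h_k$ in $(-p/2,p/2)$, repetitions allowed,
\begin{equation}
\Big|\E\prod_{j=1}^k\lambda(a-h_j)-\E\prod_{j=1}^kX_{h_j}\Big|\leqslant\frac{3k\,2^k}{\sqrt p}.
\end{equation}
\end{lemma}

\begin{lemma}[cf. \cite{rr}]
\label{lem:power}
Let $n=p^r$ with $r\geqslant1$. If $h_1,\dots,h_\nu$ are distinct modulo $p$ and $k_1,\dots,k_\nu$ are positive integers with sum $k$, then
\begin{equation}
\E\prod_{j=1}^\nu\lambda(a-h_j)^{k_j}=\prod_{j=1}^\nu\E X_0^{k_j}+O_k(p^{-1/2}).
\end{equation}
\end{lemma}

\section{The Construction}
\label{sec:con}
\begin{definition}
For $a\in[n]$, the path $K_a\in C[0,1]$ of a sequence $\varphi$ is the function that is linear between consecutive multiples of $1/n$ and satisfies
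\begin{equation}
K_a(j/n)=\frac1{\sqrt n}\sum_{x=1}^j\varphi(x)e(ax/n),\qquad 0\leqslant j\leqslant n.
\end{equation}
We put $M_a=\norm{K_a}$. Unless stated otherwise, $\varphi$ is the Kloosterman sequence.
\end{definition}

In \cite{ks,rr,rrs} the zero terms are skipped and $a$ is required to be invertible. The first convention moves a path by $O(n^{-1/2})$ and the second changes probabilities by $O(1/p)$. Neither affects the limits below.

Let $d_0=0$ and $d_h=\big(n(1-e(-h/n))\big)^{-1}$ for $0<|h|<n/2$, extended periodically. From $(1-e^{-\ii y})^{-1}=\frac12+\frac1{2\ii}\cot\frac y2$ we get
\begin{equation}
\label{eq:d}
|d_h|\leqslant\frac1{4|h|},\qquad\Big|d_h-\frac1{2\pi\ii h}\Big|\leqslant\frac1n,\qquad 0<|h|<n/2.
\end{equation}
Consider the ensemble of circulant matrices
\begin{equation}
\mathbf B(a)=\big\{d_{l-j}\,\lambda(a-l+j)\big\}_{j,l=0}^{n-1},\qquad a\in[n].
\end{equation}
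As in \cite{sxt}, its members differ only by a cyclic shift of the underlying sequence. The eigenvalues of $\mathbf B(a)$ are the numbers $B_a(j/n)$, where
\[
B_a(t)=\sum_{|h|<n/2}d_h\lambda(a-h)e(ht).
\]
Fourier inversion gives $\varphi(x)e(ax/n)=n^{-1/2}\sum_{|h|<n/2}\lambda(a-h)e(hx/n)$. Summing over $x$, we obtain
\begin{equation}
\label{eq:eig}
K_a(j/n)=\lambda(a)\frac jn+B_a(j/n)-B_a(0).
\end{equation}

We split the matrix into bands. The central band, of integer half-width $H$, corresponds to
\begin{equation}
K_a^H(t)=\sum_{|h|\leqslant H}\lambda(a-h)c_h(t),\qquad c_0(t)=t,\quad c_h(t)=\frac{e(ht)-1}{2\pi\ii h},
\end{equation}
and the outer bands correspond to
\begin{equation}
T_{a,G}(t)=\sum_{\substack{G<|h|\leqslant2G\\|h|<n/2}}d_h\lambda(a-h)e(ht).
\end{equation}

\begin{lemma}
\label{lem:bands}
For $1\leqslant H<n/2$, with $G$ running over those of $H,2H,4H,\dots$ that are below $n/2$,
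\begin{equation}
\norm{K_a-K_a^H}\leqslant2\sum_G\norm{T_{a,G}}+\frac{14H}n+\frac1{\sqrt n}.
\end{equation}
\end{lemma}
\begin{proof}
At the points $j/n$, (\ref{eq:d}) and (\ref{eq:eig}) bound the difference by $2\sum_G\norm{T_{a,G}}+8H/n$. On an interval of length $1/n$, the function $K_a$ moves by at most $n^{-1/2}$, and $K_a^H$ by at most $2(2H+1)/n\leqslant6H/n$.
\end{proof}

\section{The Shape of the Pseudo-random Paths}
\label{sec:main}
\subsection{The Random Fourier Series}
The truly random counterpart of $K_a^H$ is $\K^H(t)=\sum_{|h|\leqslant H}X_hc_h(t)$. Its limit as $H\to\infty$ is the random continuous function
\begin{equation}
\K(t)=tX_0+\sum_{h\neq0}\frac{e(ht)-1}{2\pi\ii h}X_h
\end{equation}
introduced in \cite{ks} for $r=1$ and in \cite{rr} for $r\geqslant2$. We use the estimate
\begin{equation}
\label{eq:model}
\E\norm{\K-\K^H}^4=O(1/H),
\end{equation}
which is proved together with Proposition \ref{prop:four}.

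\subsection{Convergence of the Paths}
The first proposition bounds all short sums of one path at once, for any pseudo-random sequence.

\begin{prop}
\label{prop:short}
Let $\varphi$ be a $\kappa$-pseudo-random sequence of length $n$. For every integer $1\leqslant\ell\leqslant n$,
\begin{equation}
\label{eq:short}
\E\max_{|I|\leqslant\ell}\Big|\sum_{x\in I}\varphi(x)e(ax/n)\Big|^4=O\big((1+\kappa^2)\,n\ell\big),
\end{equation}
where $I$ runs over intervals of integers. Moreover, $\E\norm{K_a}_\alpha^4=O_\alpha(1+\kappa^2)$ for $0<\alpha<\frac14$.
\end{prop}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{prop}
\label{prop:four}
For the Kloosterman sequence of length $n=p^r$ and $1\leqslant H\leqslant\sqrt n$,
\begin{equation}
\big(\E\norm{K_a-K_a^H}^4\big)^{1/4}=O\big(H^{-1/4}+p^{-1/8}\log n\big).
\end{equation}
\end{prop}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

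\begin{theorem}
\label{thm:limit}
Fix $r\geqslant1$ and let $p\to\infty$. With $a$ as the only random parameter, the Kloosterman paths $K_a$ modulo $p^r$ converge in law to $\K$ in $C[0,1]$. For $r=1$ they also converge in law with respect to $\norm{\cdot}_\alpha$, for every $0<\alpha<\frac14$.
\end{theorem}
\begin{proof}
Fix $H$. By Lemma \ref{lem:power}, the joint moments of the bounded variables $\lambda(a-h)$, $|h|\leqslant H$, converge to those of the $X_h$. Hence $K_a^H$ converges in law to $\K^H$. For any bounded Lipschitz function $F$ on $C[0,1]$, Proposition \ref{prop:four} and (\ref{eq:model}) now give
\[
\limsup_{p\to\infty}|\E F(K_a)-\E F(\K)|=O_F(H^{-1/4}).
\]
Letting $H\to\infty$ proves the first claim.

For the second, take $\alpha<\alpha'<\frac14$. Closed balls for $\norm{\cdot}_{\alpha'}$ are compact for $\norm{\cdot}_\alpha$. By Lemma \ref{lem:amb} and Proposition \ref{prop:short}, the laws are therefore tight for $\norm{\cdot}_\alpha$. The first claim identifies the limit.
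\end{proof}

The argument also gives cancellation well below the length $\sqrt p$.

\begin{corollary}
Let $\varepsilon>0$. For all but $O(p^{1-\varepsilon}\log p)$ values of $a\in[p]$, every interval $I\subset\{1,\dots,p-1\}$ satisfies
\begin{equation}
\Big|\sum_{x\in I}e\Big(\frac{ax+b\bar x}p\Big)\Big|\leqslant\big(p^{1+\varepsilon}|I|\big)^{1/4}.
\end{equation}
This is a power saving as soon as $|I|\geqslant p^{1/3+\varepsilon}$.
\end{corollary}
\begin{proof}
For each $\ell=\min(2^j,p)$, apply Markov's inequality to (\ref{eq:short}) at the level $p^{1+\varepsilon}\ell/2$.
\end{proof}

\subsection{Distribution of the Maximum}
In this subsection $n=p$. Higher moments give a stronger bound for the outer bands.

\begin{prop}
\label{prop:tail}
For all $\eta,\varepsilon\in(0,1)$ there is $Y$ such that, for $p\geqslant p_0(\eta,\varepsilon)$, $1\leqslant s\leqslant\log p$ and $Ys\leqslant H\leqslant\sqrt p$,
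\begin{equation}
\PP\big(\norm{K_a-K_a^H}>\eta\big)\leqslant s^2e^{-s}+p^{-1/2+\varepsilon}.
\end{equation}
\end{prop}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Let $\Lambda(u)=\log\E e^{uX_0}$ for the semicircular law, let $\gamma$ be Euler's constant, and put
\begin{equation}
J=\int_0^\infty\frac{\Lambda(u)-2u\mathbf 1_{u\geqslant1}}{2u^2}\,du,\qquad A_0=e^{-\gamma-1-J}.
\end{equation}
The integral converges by (\ref{eq:Lambda}) below.

\begin{theorem}
\label{thm:max}
For every $\varepsilon>0$ there is $C$ such that, for all primes $p$ and all $C\leqslant V\leqslant\frac2\pi\log\log p-C$,
\begin{equation}
\exp\big(-(A_0+\varepsilon)e^{\pi V/2}\big)\leqslant\PP(M_a>V)\leqslant\exp\big(-(A_0-\varepsilon)e^{\pi V/2}\big).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

A non-zero probability is at least $1/p$. Hence, for $\varepsilon<A_0$, the two bounds cannot both hold once $V$ exceeds $\frac2\pi\log\log p$ by a large constant, and in this sense the range is optimal.

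\begin{corollary}
\label{cor:max}
Let $\varepsilon\in(0,\frac12)$. There is $C$ such that, for all large $p$,
\begin{enumerate}
\item $M_a\leqslant\frac2\pi\log\log p+C$ for all but $2p^{1/2+\varepsilon}$ values of $a$;
\item $M_a>\frac2\pi\log\log p-C$ for at least $p^{1-\varepsilon}$ values of $a$.
\end{enumerate}
In addition, $\E M_a^k\to\E\norm{\K}^k<\infty$ for every $k\geqslant1$.
\end{corollary}
\begin{proof}
Lemma \ref{lem:trig} in the Appendix shows that, for every $a$,
\begin{equation}
\label{eq:det}
\norm{K_a^H}\leqslant\frac2\pi\log H+O(1).
\end{equation}
Claim 1 follows from this and Proposition \ref{prop:tail} with $\eta=\frac12$, $s=\log p$ and $H=\lceil Ys\rceil$. Claim 2 is the lower bound of Theorem \ref{thm:max} at $V=\frac2\pi\log\log p-C$ with $C$ large.

Taking $H=(p-1)/2$ in (\ref{eq:det}) and Lemma \ref{lem:bands} gives $M_a=O(\log p)$. By Theorem \ref{thm:max}, $\PP(M_a>V)$ decays doubly exponentially until it falls below a fixed negative power of $p$. So every moment of $M_a$ is bounded uniformly in $p$, and Theorem \ref{thm:limit} gives the convergence of moments.
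\end{proof}

\begin{rem}
We expect Claim 1 to hold for every $a$, and Theorem \ref{thm:limit} to hold for all $\alpha<\frac12$. Our method proves neither statement.
\end{rem}

\section{Related Models}
\label{sec:rel}
\subsection{Two Random Parameters}
Since the constant in Theorem \ref{thm:max} does not depend on $b$, its bounds may be averaged over $b$. They therefore hold for the two-parameter Kloosterman family of \cite{ks,abl}. For that family they replace the term $O(1)$ in $\exp(-e^{\pi V/2+O(1)})$ by $\log A_0+o(1)$, in a longer range.

\subsection{Golomb and Legendre Sequences}
Proposition \ref{prop:short} uses nothing but the ambiguity function, so the paths of Golomb sequences are tight as well. The same holds for the Legendre symbol and every other non-trivial multiplicative character modulo $p$, since these are $2$-pseudo-random by Weil's bound for mixed sums. In each case $M_a$ is bounded in probability.

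\subsection{Quadratic Phases}
A bound on the complete sums alone would not suffice. For $\varphi(x)=e(x^2/p)$ all normalized complete sums have modulus one, but $|\Amb_\varphi(u,-2u)|=p$. Completing the square shows that, for every $a$, some interval of length $\lfloor\sqrt p/4\rfloor$ carries a sum of order $\sqrt p$. These paths make jumps of order one in vanishing time and are not tight. Their spirals were described by Lehmer \cite{lehmer}.

\section{Conclusions}
We represented Kloosterman paths through the spectra of circulant matrices generated by the shifts of a single pseudo-random sequence, and estimated those spectra by the method of moments. This proves convergence in law with one random parameter, for prime moduli and for all fixed powers of primes. For prime moduli it also gives the asymptotics of the logarithm of the tail of the largest partial sum. Removing the exceptional set in Corollary \ref{cor:max} remains open.

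\appendix
We first prove the lemmas on complete sums, then some estimates for the central band, and finally the main results.

\subsection{Correlations of Complete Sums}
\label{app:sums}
We use the following facts from \cite[Theorems 4.1.1 and 11.1]{katz}. On the multiplicative group over $GF(p)$ there is a lisse $\ell$-adic sheaf of rank $2$, pure of weight $0$, whose trace at $c$ is $-p^{-1/2}\sum_{x\neq0}e((cx+\bar x)/p)$. Its local monodromy at $0$ is tame, unipotent and non-trivial. Its breaks at infinity equal $\frac12$. Its geometric and arithmetic monodromy groups both equal $SL_2$.

\begin{proof}[Proof of Lemma \ref{lem:prime}]
Let $\mathcal L_h$ be the pullback of this sheaf under $a\mapsto b(a-h)$. Its trace at $a\neq h$ is $-\lambda(a-h)$. Suppose that the $h_j$ take $\nu\leqslant k$ distinct values, and let $U$ be the affine line with these points removed.

The geometric monodromy group $\Gamma\subset SL_2^\nu$ of the direct sum of the distinct $\mathcal L_h$ projects onto each factor. Its intersection with a factor is therefore normal in that factor. This intersection contains a non-trivial unipotent element, namely the local monodromy at $h$, where the other sheaves are lisse. Hence it is the whole factor, and $\Gamma=SL_2^\nu$. The arithmetic monodromy group lies between $\Gamma$ and $SL_2^\nu$, so it is the same.

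It follows that $\bigotimes_{j=1}^k\mathcal L_{h_j}$ is the direct sum of a trivial sheaf of some rank $\mu$ and a sheaf $\mathcal F$ with no geometrically trivial constituent. The trace of a Haar-distributed element of $SU(2)$ is semicircular, so $\mu=\E\prod_jX_{h_j}$. This vanishes for odd $k$, so the sign $(-1)^k$ in the trace is harmless.

The only non-zero compactly supported cohomology of $\mathcal F$ on $U$ is $H_c^1$. The sheaf is tame at the finite points and its breaks at infinity are at most $\frac12$. The Euler--Poincar\'e formula thus gives
\[
\dim H_c^1=(\nu-1)\,\mathrm{rank}\,\mathcal F+\mathrm{Swan}_\infty\mathcal F\leqslant k2^k.
\]
By the trace formula and Deligne's theorem \cite{deligne}, the traces of $\mathcal F$ on $U$ sum to at most $k2^k\sqrt p$ in modulus. At each of the $\nu$ removed points, $|\prod_j\lambda(a-h_j)-\mu|\leqslant2\cdot2^k$. Dividing by $p$ completes the proof.
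\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:power}]
The case $r=1$ follows from Lemma \ref{lem:prime}. Let $r\geqslant2$, and assume $p>k$, as we may. Sali\'e's evaluation \cite[Chapter 12]{ik} states that $\lambda(a)=0$ unless $ab\equiv y^2\pmod n$ for an invertible $y$. In that case
\[
\lambda(a)=z(y)+z(y)^{-1},\qquad z(y)=\epsilon_n\Big(\frac yn\Big)e(2y/n),
\]
where $(\frac yn)$ is the Jacobi symbol, and $\epsilon_n$ is $1$ or $\ii$ according as $n\equiv1$ or $3\pmod4$. Thus $\lambda(a)^{k_j}=\frac12\sum_y(z(y)+z(y)^{-1})^{k_j}$, summed over the invertible square roots of $ab$.

By the binomial theorem, the moment is a linear combination of the quantities
\[
\Sigma(\mathbf m)=\frac1n\sum_{a,y_1,\dots,y_\nu}\prod_jz(y_j)^{m_j},\qquad|m_j|\leqslant k_j,
\]
where $y_j$ is invertible and $y_j^2\equiv b(a-h_j)$. The coefficient of $\Sigma(\mathbf 0)$ is $\prod_j\E X_0^{k_j}$. Weil's bound for sums of Legendre symbols gives
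\[
\Sigma(\mathbf 0)=\E\prod_j\Big(1+\Big(\frac{b(a-h_j)}p\Big)\Big)+O_k(p^{-1})=1+O_k(p^{-1/2}).
\]

Now let $\mathbf m\neq\mathbf0$. For $l\in[p]$, the substitution $a\mapsto a+lp^{r-1}$, $y_j\mapsto y_j+lp^{r-1}b\,\overline{2y_j}$ permutes the terms. It multiplies a term by $e(lb\sum_jm_j\bar y_j/p)$. After averaging over $l$, only terms with $\sum_jm_j\bar y_j\equiv0\pmod p$ remain.

The product of $\sum_j\pm m_j/y_j$ over all choices of signs is a polynomial in the $y_j^{-2}=1/(b(a-h_j))$. It is therefore a rational function of $a$ over $GF(p)$ of degree $O_k(1)$. It is not zero, because it has a pole at every $h_j$ with $m_j\neq0$. So only $O_k(1)$ classes of $a$ modulo $p$ contribute, and $\Sigma(\mathbf m)=O_k(1/p)$.
\end{proof}

\subsection{Auxiliary Results on the Central Band}
\label{app:band}
Here $n=p$. The function $\Lambda$ is even and convex, with $\Lambda(0)=0$, and
\begin{equation}
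\label{eq:Lambda}
0\leqslant\Lambda(u)\leqslant\frac{u^2}2,\qquad0\leqslant2|u|-\Lambda(u)=O\big(\sqrt{|u|}\big).
\end{equation}
The first bound holds because the moment $\E X_0^{2j}$, a Catalan number, is at most the Gaussian moment $(2j-1)!!$. The second is trivial for $|u|\leqslant1$. For $u>1$ it follows from $\E e^{uX_0}\geqslant e^{2u-1}\PP(X_0>2-1/u)$, where the probability is of order $u^{-3/2}$.

\begin{lemma}
\label{lem:laplace}
Let $p\to\infty$ and $1\leqslant H=o(\log p)$. Uniformly for real $u_h$ with $|u_h|\leqslant H/\max(1,|h|)$,
\begin{equation}
\E\exp\Big(\sum_{|h|\leqslant H}u_h\lambda(a-h)\Big)=(1+o(1))\exp\Big(\sum_{|h|\leqslant H}\Lambda(u_h)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Put $S=\sum_h|u_h|=O(H^2)$. Expand the exponential and apply Lemma \ref{lem:prime} to every term. Replacing each $\lambda(a-h)$ by $X_h$ causes a total error of at most
\[
\sum_{k\geqslant1}\frac{S^k}{k!}\cdot\frac{3k2^k}{\sqrt p}=\frac{6Se^{2S}}{\sqrt p}.
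\]
By (\ref{eq:Lambda}), $2S-\sum_h\Lambda(u_h)=O(\sum_h\sqrt{|u_h|})=O(H)$. The relative error is thus $e^{O(H)}p^{-1/2}=o(1)$.
\end{proof}

For $t\in[0,1]$, $\theta\in[0,2\pi]$ and $N\geqslant1$, define
\[
\rho_h(t,\theta)=\mathrm{Re}\big(e^{-\ii\theta}c_h(t)\big),\qquad Q_N(y)=-\sum_{h=1}^N\frac{\cos hy}h.
\]
Note that $|\rho_0|\leqslant|\cos\theta|$, and that $|\rho_h|\leqslant1/(\pi|h|)$ for $h\neq0$.

\begin{lemma}
\label{lem:trig}
For every $\theta$ there are $\beta_1,\beta_2\geqslant0$ with $\beta_1+\beta_2\leqslant1$ such that, for all $t$ and $h\geqslant1$,
\begin{equation}
\label{eq:major}
\pi h\big(|\rho_h|+|\rho_{-h}|\big)\leqslant1-\frac{\cos^2\theta}{16}-\beta_1\cos2\pi ht-\beta_2\cos4\pi ht.
\end{equation}
Also $\sup_yQ_N(y)\leqslant\log2+O(N^{-1/2})$, and $Q_N(\pi)\to\log2$. Consequently (\ref{eq:det}) holds.
\end{lemma}
\begin{proof}
Put $\xi=|\cos\theta|$, $\zeta=|\sin\theta|$, $y=2\pi ht$ and $x=\cos y$. We have $\pi h\rho_{\pm h}=\sin(y/2)\cos(\theta\mp y/2)$. The identity $|A+B|+|A-B|=2\max(|A|,|B|)$ for real $A,B$ shows that the left side of (\ref{eq:major}) equals $\max(\xi|\sin y|,\zeta(1-x))$. Moreover,
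\begin{align*}
1-\zeta x-\xi|\sin y|&=\tfrac12(x-\zeta)^2+\tfrac12(|\sin y|-\xi)^2,\\
1-\zeta x-\zeta(1-x)&=1-\zeta.
\end{align*}
Both right sides are at least $\sigma(x-\zeta)^2$, where $\sigma=(1-\zeta)/4\geqslant\xi^2/8$. The maximum is therefore at most
\[
1-\zeta x-\sigma(x-\zeta)^2\leqslant1-\frac\sigma2-\zeta(1-2\sigma)\cos y-\frac\sigma2\cos2y.
\]
This gives (\ref{eq:major}) with $\beta_1=\zeta(1-2\sigma)$ and $\beta_2=\sigma/2$.

For $0<|y|\leqslant\pi$, summation by parts in the tail of the Fourier series of $\log|2\sin(y/2)|$ gives
\[
Q_N(y)=\log|2\sin(y/2)|+O\Big(\frac1{N|y|}\Big).
\]
This proves the claims on $Q_N$ for $|y|>N^{-1/2}$. For $1/N<|y|\leqslant N^{-1/2}$ it gives $Q_N(y)\leqslant O(1)-\frac12\log N$, which suffices. For $|y|\leqslant1/N$ we have $Q_N(y)\leqslant0$.

Finally, $\norm{K_a^H}\leqslant2\sup_{t,\theta}\sum_{|h|\leqslant H}|\rho_h|$. Summing (\ref{eq:major}) with weights $2/(\pi h)$ proves (\ref{eq:det}).
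\end{proof}

The next lemma shows that the midpoint and the imaginary direction asymptotically maximize the Laplace transform. Put
\begin{equation}
\Psi(s)=\frac{2s}\pi\Big(\log\frac{2s}\pi+\gamma+J\Big).
\end{equation}

\begin{lemma}
\label{lem:extremal}
As $s\to\infty$, uniformly in $t$ and $\theta$,
\begin{equation}
\sum_{h\in\mathbb Z}\Lambda\big(s\rho_h(t,\theta)\big)\leqslant\Psi(s)+o(s).
\end{equation}
For $(t,\theta)=(\frac12,\frac\pi2)$ the sum equals $\Psi(s)+o(s)$.
\end{lemma}
\begin{proof}
Let $w(u)=\Lambda(u)/(2u)$ for $u>0$. By convexity and (\ref{eq:Lambda}), $w$ increases from $0$ to $1$, with $w(u)\leqslant u/4$ and $1-w(u)=O(u^{-1/2})$. Put $w_h=w(s/(\pi h))$ and $W=\sum_{h\geqslant1}w_h/h$.

The difference $W-\sum_{h\leqslant s/\pi}1/h$ is a Riemann sum with step $\pi/s$ for the function $(w(1/y)-\mathbf 1_{y\leqslant1})/y$. This function is piecewise continuous and is $O(\min(y^{-1/2},y^{-2}))$, and its integral over $(0,\infty)$ is $J$. Hence
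\begin{equation}
\label{eq:W}
W=\log(s/\pi)+\gamma+J+o(1).
\end{equation}

Summation by parts gives
\[
-\sum_{h\geqslant1}\frac{w_h\cos hy}h=\sum_{N\geqslant1}(w_N-w_{N+1})Q_N(y).
\]
The weights $w_N-w_{N+1}$ are non-negative. As $s\to\infty$, each tends to $0$ while their sum $w_1$ tends to $1$. By Lemma \ref{lem:trig}, uniformly in $y$,
\begin{equation}
\label{eq:cos}
-\sum_{h\geqslant1}\frac{w_h\cos hy}h\leqslant\log2+o(1),
\end{equation}
and for $y=\pi$ the left side tends to $\log2$.

Since $w$ is increasing, $\Lambda(s\rho_{\pm h})\leqslant2s|\rho_{\pm h}|w_h$ for $h\geqslant1$. Also $\Lambda(s\rho_0)\leqslant2s|\cos\theta|$. By (\ref{eq:major}) and (\ref{eq:cos}),
\[
\sum_h\Lambda(s\rho_h)\leqslant\frac{2s}\pi\Big(W+\log2+o(1)+\pi|\cos\theta|-\frac{W\cos^2\theta}{16}\Big).
\]
The last two terms add up to at most $4\pi^2/W=o(1)$, so (\ref{eq:W}) gives the upper bound.

At $(\frac12,\frac\pi2)$ we have $\rho_h=1/(\pi h)$ for odd $h$ and $\rho_h=0$ for even $h$. The sum is then
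\[
\frac{2s}\pi\sum_{h\geqslant1}\frac{w_h(1-\cos\pi h)}h=\frac{2s}\pi\big(W+\log2+o(1)\big)=\Psi(s)+o(s).\qedhere
\]
\end{proof}

\subsection{Proofs of the Main Results}
\label{app:main}

\begin{proof}[Proof of Proposition \ref{prop:short}]
For $x\geqslant0$ put $F(x)=\sum_{y=1}^x\varphi(y)e(ay/n)$, and let $D_L(c)=F(c+L)-F(c)$ for $1\leqslant L\leqslant n$. The function $D_L$ has period $n$. We first average over all cyclic shifts $c$.

Let $\chi$ be the indicator of $\{1,\dots,L\}$ modulo $n$. Expand $|D_L(c)|^2$ and substitute
\[
\varphi(y+u)\overline{\varphi(y)}=\frac1n\sum_{v\in[n]}\Amb_\varphi(u,v)e(-vy/n).
\]
The result is
\begin{equation}
\label{eq:sussman}
|D_L(c)|^2=\frac1n\sum_{u,v\in[n]}\Amb_\varphi(u,v)\Amb_\chi(u,-v)\,e\Big(\frac{au-cv}n\Big).
\end{equation}
We have $\Amb_\varphi(0,0)\leqslant n$, $\Amb_\chi(0,0)=L$ and $\sum_{u,v}|\Amb_\chi(u,v)|^2=nL^2$. Parseval's identity in $(a,c)$ therefore gives
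\begin{equation}
\label{eq:avg}
\E\,\frac1n\sum_{c\in[n]}|D_L(c)|^4=\frac1{n^2}\sum_{u,v}|\Amb_\varphi(u,v)|^2|\Amb_\chi(u,-v)|^2\leqslant(1+\kappa^2)L^2.
\end{equation}

Next we pass from the average to the maximum. Let $\Delta_L=(\frac1L\sum_{c\in[n]}|D_L(c)|^4)^{1/4}$, so that $\E\Delta_L^4\leqslant(1+\kappa^2)nL$ by (\ref{eq:avg}). Let $F_L(x)=\frac1L\sum_{c=0}^{L-1}F(x+c)$. By H\"older's inequality, for every $x$,
\[
|F_L(x+L)-F_L(x)|\leqslant\frac1L\sum_{c=0}^{L-1}|D_L(x+c)|\leqslant\Delta_L.
\]
Since $F_{2L}(x)=\frac12(F_L(x)+F_L(x+L))$, we also have $|F_{2L}(x)-F_L(x)|\leqslant\Delta_L/2$.

From now on $L$ and $L'$ are powers of two. As $F_1=F$, telescoping gives $|F_L-F|\leqslant\frac12\sum_{L'<L}\Delta_{L'}$. Thus $\max_c|D_L(c)|\leqslant\sum_{L'\leqslant L}\Delta_{L'}$. Every interval splits into intervals whose lengths are distinct powers of two, so
\[
\Omega(\ell):=\max_{|I|\leqslant\ell}\Big|\sum_{x\in I}\varphi(x)e(ax/n)\Big|\leqslant\sum_{L\leqslant\ell}\sum_{L'\leqslant L}\Delta_{L'}.
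\]
Minkowski's inequality and two geometric series give (\ref{eq:short}).

Let $\omega(\delta)$ be the modulus of continuity of $K_a$. If $\delta<1/n$, then $\omega(\delta)\leqslant\sqrt n\,\delta\leqslant\delta^{1/2}$. If $1/n\leqslant\delta\leqslant1$, then $\omega(\delta)\leqslant n^{-1/2}(\Omega(\lfloor n\delta\rfloor)+2)$. In both cases $\E\omega(\delta)^4=O((1+\kappa^2)\delta)$. The last claim follows from Minkowski's inequality applied to $\norm{K_a}_\alpha\leqslant\sum_{j\geqslant0}2^{\alpha(j+1)}\omega(2^{-j})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Write $T=T_{a,G}$ and let $k\geqslant1$. The polynomial $T^k$ has at most $4kG+1\leqslant5kG$ frequencies. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:norm}
\norm T^{2k}\leqslant5kG\int_0^1|T(t)|^{2k}dt.
\end{equation}
The integral is a spectral moment of the band, and it expands as a sum over closed cycles. The band has at most $2G$ indices $h$, each with $|d_h|\leqslant1/(4G)$. Hence
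\begin{equation}
\label{eq:cycles}
\E\int_0^1|T|^{2k}\leqslant(4G)^{-2k}\sum_{\mathbf h}\Big|\E\prod_{j=1}^{2k}\lambda(a-h_j)\Big|,
\end{equation}
where $\mathbf h$ runs over the tuples from the band with
\begin{equation}
\label{eq:closed}
h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}.
\end{equation}
There are at most $(2G)^{2k-1}$ such tuples.

Take $k=2$. Any three entries of $\mathbf h$ determine the fourth, so $O(G^2(1+G/p))$ tuples have two entries congruent modulo $p$. Each of these contributes at most $16$. Every other tuple contributes $O(p^{-1/2})$, by Lemma \ref{lem:power} and $\E X_0=0$. Therefore
\[
\E\norm{T_{a,G}}^4=O\big(G^{-1}+p^{-1/2}\big).
\]
There are $O(\log n)$ bands, so Lemma \ref{lem:bands} and Minkowski's inequality prove the proposition.

Now replace $d_h\lambda(a-h)$ by $X_h/(2\pi\ii h)$, and allow $h$ to range over any subset of the band. Only the $O(G^2)$ tuples with a repeated entry contribute, so the fourth moment of the norm is $O(1/G)$. This gives $\E\norm{\K^{H'}-\K^H}^4=O(1/H)$ for all $H'>H$. Thus $\K^H$ converges to a random element of $C[0,1]$, and (\ref{eq:model}) holds.
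\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Apply Lemma \ref{lem:prime} to each term of (\ref{eq:cycles}). The mixed moments of the $X_h$ are non-negative and at most those of independent standard Gaussians. Dropping condition (\ref{eq:closed}), we see that the main terms add up to at most $(2k-1)!!\,(2G)^k\leqslant(2kG)^k$. Keeping that condition, we see that the errors add up to at most $(2G)^{2k-1}\cdot6k4^kp^{-1/2}$. With (\ref{eq:norm}) this gives
\begin{equation}
\label{eq:high}
\E\norm{T_{a,G}}^{2k}\leqslant5kG\Big(\frac k{8G}\Big)^k+\frac{15k^2}{\sqrt p}.
\end{equation}
The essential point is that the last term does not depend on $G$.

Let $\delta=\varepsilon/15$, and choose $Y\geqslant70$ with $Y^{-\delta}/(1-2^{-\delta})\leqslant\eta/3$. For each band put
\[
u=\log(G/s),\qquad k=\lceil2s/u\rceil+4.
\]
Then $1\leqslant u\leqslant\log p$, $k\leqslant7s$ and $2s+4u\leqslant ku\leqslant2s+5u$. By (\ref{eq:high}) and Markov's inequality,
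\begin{align*}
\PP\big(\norm{T_{a,G}}>e^{-\delta u}\big)&\leqslant35s^2e^{u-(1-2\delta)ku}+735s^2e^{2\delta ku}p^{-1/2}\\
&\leqslant35s^2e^{-s-u}+735s^2p^{-1/2+14\delta}.
\end{align*}
There are at most $2\log p$ bands, and $\sum_Ge^{-u}\leqslant2/Y$. For large $p$ these probabilities therefore add up to at most $s^2e^{-s}+p^{-1/2+\varepsilon}$. Outside the corresponding events, $\sum_G\norm{T_{a,G}}\leqslant\sum_G(s/G)^\delta\leqslant\eta/3$. Lemma \ref{lem:bands} then gives $\norm{K_a-K_a^H}\leqslant2\eta/3+15p^{-1/2}\leqslant\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Put $s=\frac\pi2A_0e^{\pi V/2}$. It suffices to show that
\begin{equation}
\label{eq:goal}
\log\PP(M_a>V)=-\frac2\pi s+o(s)
\end{equation}
along every sequence of triples $(p,b,V)$ with $V\to\infty$ and $\frac2\pi\log\log p-V\to\infty$. Along such a sequence $s\to\infty$ and $s=o(\log p)$.

Take $H=\lceil\min(s^2,\sqrt{s\log p})\rceil$. Then $H/s\to\infty$, $H=o(\log p)$ and $\log H=o(s)$. Fix a small $\eta>0$. Proposition \ref{prop:tail}, applied with $\eta/2$ and $\varepsilon=\frac14$, gives
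\begin{equation}
\label{eq:neglig}
\PP\big(\norm{K_a-K_a^H}\geqslant\eta\big)\leqslant e^{-s+o(s)}.
\end{equation}
This is negligible in (\ref{eq:goal}), because $\frac2\pi<1$. The definitions of $s$, $A_0$ and $\Psi$ also give, for $\tau>0$,
\begin{equation}
\label{eq:psi}
\Psi(\tau s)-\tau sV=s\psi(\tau),\qquad\psi(\tau)=\frac2\pi\tau(\log\tau-1).
\end{equation}
Define
\[
Z(t,\theta)=\mathrm{Re}\big(e^{-\ii\theta}K_a^H(t)\big)=\sum_{|h|\leqslant H}\rho_h(t,\theta)\lambda(a-h).
\]

\emph{Upper bound.} By Lemmas \ref{lem:laplace} and \ref{lem:extremal} and $\Lambda\geqslant0$, we have $\E e^{sZ(t,\theta)}\leqslant e^{\Psi(s)+o(s)}$ uniformly in $(t,\theta)$. The function $Z$ is $O(H)$-Lipschitz and its maximum is $\norm{K_a^H}$. So there is a set of $O(H^2/\eta^2)$ points, independent of $a$, on which the maximum of $Z$ is at least $\norm{K_a^H}-\eta$. Markov's inequality and (\ref{eq:psi}) with $\tau=1$ give
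\[
\PP\big(\norm{K_a^H}>V-\eta\big)\leqslant O\Big(\frac{H^2}{\eta^2}\Big)e^{\Psi(s)-s(V-2\eta)+o(s)}\leqslant e^{-(2/\pi-2\eta)s+o(s)}.
\]
Adding (\ref{eq:neglig}) and letting $\eta\to0$ proves the upper bound in (\ref{eq:goal}).

\emph{Lower bound.} Let $Z'=Z(\frac12,\frac\pi2)-V$. For fixed $\tau>0$, (\ref{eq:Lambda}) gives $\sum_{|h|>H}\Lambda(\tau s\rho_h)=O_\tau(s^2/H)=o(s)$. Lemmas \ref{lem:laplace} and \ref{lem:extremal} together with (\ref{eq:psi}) therefore yield
\begin{equation}
\label{eq:mgf}
\E e^{\tau sZ'}=e^{s\psi(\tau)+o(s)}\qquad\text{for every fixed }\tau>0.
\end{equation}
Choose $\tau=e^{\pi\eta}$, so that $\psi'(\tau)=2\eta$. Let $\PP_\tau$ be the probability measure on $[p]$ with weights proportional to $e^{\tau sZ'}$. For a small fixed $\delta>0$, Markov's inequality and (\ref{eq:mgf}) give
\[
\PP_\tau\big(\pm(Z'-2\eta)>\eta\big)\leqslant\exp\Big(s\big(\psi(\tau\pm\delta)-\psi(\tau)\mp2\eta\delta-\eta\delta\big)+o(s)\Big).
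\]
The coefficient of $s$ is $-\eta\delta+O(\delta^2)<0$. Hence eventually $\PP_\tau(\eta\leqslant Z'\leqslant3\eta)\geqslant\frac12$, and
\[
\PP(Z'\geqslant\eta)\geqslant\tfrac12e^{-3\eta\tau s}\,\E e^{\tau sZ'}=\exp\Big(-\Big(\frac2\pi+\eta\Big)e^{\pi\eta}s+o(s)\Big).
\]
If $Z'\geqslant\eta$ and $\norm{K_a-K_a^H}<\eta$, then $M_a>V$. For small $\eta$ we have $(\frac2\pi+\eta)e^{\pi\eta}<1$, so subtracting (\ref{eq:neglig}) does not change the last estimate. Letting $\eta\to0$ proves (\ref{eq:goal}).
\end{proof}

\end{document}
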